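\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}

\title{Fuglede's conjecture for cyclic groups with repeated prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every spectral subset of $\Z_N$ tiles when $N=p^an$ with $n$ square-free, when $N=p^aq^bn$ with $n$ odd and square-free and $q>p^{a-1}$, and for a family of orders with arbitrarily many repeated prime factors, arbitrary exponents, and an arbitrary square-free cofactor. In each case the spectral sets are characterized by the valuations of their differences. For every $N$, the same conclusion holds for sets with $2^ip^j$ elements. The main tool eliminates a coordinate $\Z_{P^k}$ from a spectral pair. It extends the elimination theorem of Tan and Zhang by allowing $k>1$ and by allowing $P$ to divide the cardinality. Its proof attaches a projection to each base-$P$ digit and bounds the sum of their ranks by a $P$-adic lattice index. The conjecture for general $N$ is not settled here.

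\medskip\noindent
\emph{Keywords:} Fuglede's conjecture, spectral sets, cyclic groups, translational tilings.\\
\emph{MSC 2020:} 05B45, 43A40, 20K01.
\end{abstract}

\section{Introduction}

A bounded measurable set $\Omega\subset\R^d$ of positive measure is called \emph{spectral} when some family of exponentials is an orthogonal basis of $L^2(\Omega)$. Fuglede~\cite{Fuglede} conjectured in 1974 that this happens exactly when translates of $\Omega$ partition $\R^d$ up to a null set. The conjecture is true for convex bodies~\cite{LM} and false in general. The first counterexample is due to Tao~\cite{Tao}. Both implications fail for $d\ge3$~\cite{KM,FMM} and, according to a preprint of Zhang~\cite{ZhangPlane}, for $d=2$. Only the line is left.

\subsection{The cyclic conjecture}

Put $\Z_N=\Z/N\Z$ and $\zeta_N=e^{2\pi i/N}$. Two $m$-point sets $A,\Lambda\subseteq\Z_N$, with $m\ge1$, form a \emph{spectral pair} if the matrix $(\zeta_N^{a\lambda})_{a\in A,\lambda\in\Lambda}$ has orthogonal rows. Its columns are then orthogonal too. Each set is called \emph{spectral}, and is a \emph{spectrum} of the other. The set $A$ \emph{tiles} if $A\oplus B=\Z_N$ for some $B$, meaning that addition $A\times B\to\Z_N$ is bijective. The cyclic form of the conjecture states that the spectral sets and the tiles of $\Z_N$ coincide. By the reductions of Dutkay and Lai~\cite{DL} and a rationality theorem in a preprint of Fu and Song~\cite{FS}, its validity for all $N$ is equivalent to the conjecture on $\R$.

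One direction is now well understood. \L aba~\cite[Theorem~1.5]{Laba} showed that a tile is spectral if it satisfies condition (T2) of Coven and Meyerowitz~\cite{CM}. \L aba and Londner~\cite[Corollary~6.2]{LL} proved (T2) whenever the cardinalities of the tile and its complement share at most two prime factors. Hence \emph{every tile of $\Z_N$ is spectral if at most two primes $p$ satisfy $p^2\mid N$}. A preprint of Prajapati~\cite{Prajapati} proves (T2) for all tiles. This paper concerns the opposite direction.

\subsection{Square-free orders and repeated prime factors}

Spectral sets were shown to tile for the orders $p^a$~\cite{Laba}, $p^aq$~\cite{MK}, $pqr$~\cite{Shi}, $pqrs$~\cite{KMSV}, and $p^aqr$~\cite{ZhangRing}, and for many orders $p^aq^b$~\cite{Malikiosis}. Fallon, Kiss, Mayeli, and Somlai~\cite{FKMS} treated $p^2q^2r$ with $r>p^2q^2$. Somlai~\cite{Somlai} passed from a square-free order $n$ to $nq$ for primes $q>n$.

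Two families were completed in recent preprints. Tan and Zhang~\cite{TZ} settled all square-free orders. They showed that a coordinate $\Z_P$ can be deleted from an $m$-point spectral pair when $P$ is an odd prime that occurs once in $N$ and does not divide $m$. Song and Wang~\cite{SW}, and independently Fan and Kiss~\cite{FK}, settled all orders $p^aq^b$. Among all these results, those that allow a repeated prime allow at most three distinct primes.

\subsection{Main results}

A \emph{pattern} for $N$ is a set $S$ of prime powers $p^s>1$ dividing $N$. Its \emph{weight} is $\prod_{p^s\in S}p$. We say that $S$ \emph{separates} $A\subseteq\Z_N$ if, for any distinct $a,a'\in A$, some $p^s\in S$ satisfies
\[
 a\equiv a'\pmod{p^{s-1}},\qquad a\not\equiv a'\pmod{p^s}.
\]
When $N$ is square-free, an $m$-point set is separated by a pattern of weight $m$ exactly when $m\mid N$ and the set is a complete residue system modulo $m$.

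Let $D(M)$ denote $M$ divided by the product of its distinct odd prime factors. Thus $D(M)\le2$ for square-free $M$. In the following list, $p,q$ are distinct primes, $a,b\ge0$, and $n$ is square-free and coprime to the displayed primes. We call an integer \emph{admissible} if it is obtained from these rules:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.3em]
\item $p^an$ is admissible;
\item $p^aq^bn$ is admissible if $n$ is odd and $q>p^{a-1}$;
\item $p^aq^b$ is admissible;
\item $Mq^b$ is admissible if $M$ is admissible, $q\nmid M$, and $q>D(M)$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $N$ be admissible, and let $A\subseteq\Z_N$ have $m\ge1$ elements. Then $A$ is spectral if and only if it is separated by a pattern $S$ of weight $m$. In that case $A\oplus B_S=\Z_N$ and $\Lambda_S$ is a spectrum of $A$, where
\[
 B_S=\Bigl\{\sum_{p^s\mid N,\ p^s\notin S}c_{p,s}\,p^{s-1}\frac{N}{p^{v_p(N)}}\Bigr\},
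 \qquad
 \Lambda_S=\Bigl\{\sum_{p^s\in S}c_{p,s}\frac N{p^s}\Bigr\},
 \qquad 0\le c_{p,s}<p.
\]
\end{theorem}

Here $B_S$ is the standard complement of~\cite{CM}, and $\Lambda_S$ is the spectrum of~\cite{Laba}. With the tiling results recalled above, the theorem gives both directions of Fuglede's conjecture for the orders (a)--(c). For admissible orders with three or more repeated primes, the tiling-to-spectral direction is supplied by~\cite{Prajapati}.

Every order listed in the preceding subsection is admissible. Case (c) is the theorem of~\cite{SW,FK}; we include a short new proof because it starts our induction. Family (a) contains the square-free integers and raises the natural density of the orders covered from $6/\pi^2<0.61$ to
\[
 \frac6{\pi^2}\Bigl(1+\sum_p\frac1{p^2-1}\Bigr)>0.94.
\]
Family (b) contains $p^2q^2n$ for all distinct primes $p,q$ and all odd square-free $n$ coprime to $pq$. Rule (d) gives, for instance, all odd orders $p^aq^br^c$ with $r>p^{a-1}q^{b-1}$. Applied repeatedly to (a), it gives orders with any number of repeated primes. Its hypothesis parallels the one used for tilings in~\cite{LLSplit}.

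Our second result restricts the cardinality instead of the group.

\begin{theorem}\label{thm:card}
Let $N\ge1$ be arbitrary, and let $A\subseteq\Z_N$ be a spectral set with $m$ elements. The conclusions of Theorem~\ref{thm:main} hold for $A$ under either of the following assumptions:
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.3em]
\item at most two primes divide $\gcd(N,2m)$;
\item at most one prime $p$ satisfies $0<v_p(m)<v_p(N)$.
\end{enumerate}
\end{theorem}

In particular, a spectral set of cardinality $2^ip^j$ tiles in every cyclic group, and one of cardinality $p^iq^j$ tiles in every cyclic group of odd order. We do not prove the full cyclic conjecture. The least order that is not admissible is $360$.

\subsection{Proof strategy}

Let $P$ be odd and $N=P^kM$ with $P\nmid M$. We write the $P$-coordinates in base $P$ and attach a projection $E_s$ on $\C^A$ to each digit position $s$. Its range is the part of $\C^A$ on which the $s$th digits of points and frequencies interact through a Fourier matrix of order $P$. The projection comes from an exact description of the Gram blocks introduced in~\cite{TZ} (Lemma~\ref{lem:dichotomy}). This description is an operator analogue of the row-or-column alternative for Boolean stripes in~\cite{Prajapati}. Commuting row and column projections also appear in~\cite{SW}.

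The central estimate is
\[
 \sum_{s=1}^k\rank E_s\le m\,v_P(m)
\]
(Lemma~\ref{lem:rank}). If $P\nmid m$, it forces every $E_s$ to vanish. If $P\mid m$, we use a norm bound, or a count modulo $2$, to show under a size hypothesis that $v_P(m)$ of the projections equal the identity. The others must then vanish. In both situations the pair splits into spectral pairs in $\Z_M$ with a common spectrum (Theorem~\ref{thm:eliminate}). Splitting into layers with a common spectrum is the scheme of~\cite{FKMS,Somlai}. Section~\ref{sec:proof} treats the initial cases and carries out the induction.

\section{Prime-power coordinate elimination}\label{sec:elimination}

In this section $P$ is a prime, $N=P^kM$ with $k\ge1$ and $P\nmid M$, and $(A,\Lambda)$ is an $m$-point spectral pair in $\Z_N$. Write $m=P^rm'$ with $P\nmid m'$. Give a point $a$ the coordinates $\bar a=a\bmod M$ and $x=a\bmod P^k$. Give a frequency $\lambda$ the coordinates $\bar\lambda=P^{-k}\lambda\bmod M$ and $y=M^{-1}\lambda\bmod P^k$. Then
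\[
 \zeta_N^{a\lambda}=\zeta_M^{\bar a\bar\lambda}\zeta_{P^k}^{xy}.
\]
We number the digits of $x$ and $y$ in opposite orders:
\[
 x=\sum_{s=1}^kx_sP^{s-1},\qquad y=\sum_{s=1}^ky_sP^{k-s},\qquad 0\le x_s,y_s<P.
\]
The positions $s$ are called \emph{levels}. Exchanging $A$ and $\Lambda$ reverses their order.

For $0\le s\le k$, an \emph{$s$-prefix} is a digit string $\xi=(\xi_1,\dots,\xi_s)$, and an \emph{$s$-suffix} is a string $\eta=(\eta_{s+1},\dots,\eta_k)$. Let $A[\xi]$ be the set of points whose digits begin with $\xi$, and $\Lambda[\eta]$ the set of frequencies whose digits end with $\eta$. For $a,a'\in A$, let $\ell(a,a')$ be the first level at which their digits $x_s,x'_s$ differ, with $\ell(a,a')=k+1$ if there is none. Put
\[
 \sigma_{a,a'}(\eta)=\sum_{\lambda\in\Lambda[\eta]}\zeta_M^{(\bar a-\bar a')\bar\lambda}.
\]
The first lemma is the prime-power form of a standard argument; compare~\cite[Lemma~2.1]{TZ}.

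\begin{lemma}[Coefficient comparison]\label{lem:coeff}
Let $a\ne a'$ and $s=\ell(a,a')$. If $s=k+1$, then $\sigma_{a,a'}(\varnothing)=0$. If $s\le k$, then for each $s$-suffix $\eta$ the sum $\sigma_{a,a'}(j\eta)$ does not depend on the digit $j$.
\end{lemma}
\begin{proof}
The first assertion is row orthogonality. For the second, $\omega=\zeta_{P^k}^{x-x'}$ has order $P^{k-s+1}$. Row orthogonality says that $\omega$ is a root of
\[
 \sum_{j,\eta}\sigma_{a,a'}(j\eta)\,Z^{\,jP^{k-s}+\sum_{t>s}\eta_tP^{k-t}}\in\Q(\zeta_M)[Z].
\]
As $P\nmid M$, the minimal polynomial of $\omega$ over $\Q(\zeta_M)$ is $\sum_jZ^{jP^{k-s}}$. The displayed polynomial is a multiple of it with degree less than $P^{k-s+1}$, which gives the assertion.
\end{proof}

Let $T$ be the set of levels $s$ such that $|\Lambda[j\eta]|$ is independent of $j$ for every $s$-suffix $\eta$. This set depends only on $\Lambda$. Dually, let $T'$ be the set of levels $s$ such that $|A[\xi i]|$ is independent of $i$ for every $(s-1)$-prefix $\xi$. Lemma~\ref{lem:coeff} gives
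\begin{equation}\label{eq:layer}
 a\ne a',\quad\bar a=\bar a'\quad\Longrightarrow\quad\ell(a,a')\in T.
\end{equation}
Hence a point of $A$ is determined by $\bar a$ and its digits at the levels in $T$. Likewise, a frequency in $\Lambda$ is determined by $\bar\lambda$ and its digits at the levels in $T'$.

Let $\alpha_s$ be the greatest common divisor of the numbers $|A[\xi]|$ over all $s$-prefixes, and $\beta_s$ that of the numbers $|\Lambda[\eta]|$ over all $s$-suffixes. We have $\beta_k=m$ and $\beta_{s-1}\mid\beta_s$, and $P\beta_{s-1}\mid\beta_s$ when $s\in T$. With the dual relations, this yields
\begin{equation}\label{eq:gcd}
 P^{|T\cap(s,k]|}\beta_s\mid m,\qquad P^{|T'\cap[1,s]|}\alpha_s\mid m.
\end{equation}
In particular, $|T|\le r$.

We now replace the character matrix by its digitwise version
\[
 H=\bigl(\zeta_M^{\bar a\bar\lambda}\zeta_P^{x_1y_1+\dots+x_ky_k}\bigr)_{a\in A,\lambda\in\Lambda},
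\]
with columns $h_\lambda$. Let $X_\xi$ be the coordinate projection of $\C^A$ onto $\C^{A[\xi]}$, and put $Y_\eta=m^{-1}\sum_{\lambda\in\Lambda[\eta]}h_\lambda h_\lambda^*$. For an $s$-suffix $\eta$,
\begin{equation}\label{eq:entries}
 mY_\eta(a,a')=\sigma_{a,a'}(\eta)\prod_{t>s}\zeta_P^{(x_t-x'_t)\eta_t}
 \qquad\text{if }\ell(a,a')>s.
\end{equation}
Suppose $\ell(a,a')=s\le k$. Apply~\eqref{eq:entries} to the $(s-1)$-suffixes $j\eta$ and sum over $j$. By Lemma~\ref{lem:coeff}, we get $Y_\eta(a,a')=0$ for every $s$-suffix $\eta$, and hence for every shorter suffix. Together with the first assertion of that lemma, this gives $HH^*=mI$. Thus the $Y_\eta$ are orthogonal projections, and
\begin{equation}\label{eq:commute}
 X_\xi Y_\eta=Y_\eta X_\xi\qquad\text{for every $s$-prefix $\xi$ and $s$-suffix $\eta$}.
\end{equation}

From now on, $P$ is odd. Fix a level $s$, an $(s-1)$-prefix $\xi$, and an $s$-suffix $\eta$. For digits $i,j\in\Z_P$, abbreviate
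\[
 V=\ran X_\xi Y_\eta,\qquad X_i=X_{\xi i},\qquad Y_j=X_\xi Y_{j\eta},\qquad D_{ij}=X_iY_jX_i.
\]
By~\eqref{eq:commute}, the $X_i$ and the $Y_j$ restrict to two resolutions of the identity on $V$. As $\xi$ and $\eta$ vary, the spaces $V$ form an orthogonal decomposition of $\C^A$. Equation~\eqref{eq:entries} and Lemma~\ref{lem:coeff} give
\begin{equation}\label{eq:off}
 X_iY_jX_{i'}=\zeta_P^{(i-i')j}B_{ii'}\qquad(i\ne i'),
\end{equation}
with $B_{ii'}$ independent of $j$.

\begin{lemma}[Block dichotomy]\label{lem:dichotomy}
For each $i$, the Hermitian operators $D_{i0},\dots,D_{i,P-1}$ commute. Every joint eigenvalue vector on $X_iV$ is either $(1/P,\dots,1/P)$ or a standard basis vector.
\end{lemma}
\begin{proof}
Let $\pi$ be a permutation of the digits, and replace $x_sy_s$ by $\pi(x_s)y_s$ in the definition of $H$. The argument leading to~\eqref{eq:commute} applies to the new matrix. We obtain mutually orthogonal projections $Y_j^\pi$, with diagonal blocks $D_{ij}$ and off-diagonal blocks $\zeta_P^{(\pi(i)-\pi(i'))j}B_{ii'}$. For $j\ne j'$, the $(i,i)$ block of $Y_j^\pi Y_{j'}^\pi=0$ reads
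\[
 D_{ij}D_{ij'}+\sum_{i'\ne i}\zeta_P^{(\pi(i)-\pi(i'))(j-j')}B_{ii'}B_{i'i}=0.
\]
Compare the identity permutation with a transposition fixing $i$. This shows that $C_i=B_{ii'}B_{i'i}$ does not depend on $i'\ne i$. The roots of unity in the sum add up to $-1$, so
\[
 D_{ij}D_{ij'}=C_i\qquad(j\ne j').
\]
In particular, the $D_{ij}$ commute. Their sum is the identity on $X_iV$. A joint eigenvalue vector $(t_j)$ therefore has sum $1$, and all products $t_jt_{j'}$ with $j\ne j'$ have a common value. If this value is zero, exactly one $t_j$ is nonzero. Otherwise all $t_j$ are equal, because $P\ge3$.
\end{proof}

The eigenspace of $D_{ij}$ for the eigenvalue $1$ is $\ran X_{\xi i}\cap\ran Y_{j\eta}$. For fixed $s$, these spaces are mutually orthogonal. Define $E_s$ to be the orthogonal projection onto the orthogonal complement of their sum over all $\xi,\eta,i,j$. It commutes with all the $X_{\xi i}$ and $Y_{j\eta}$. By Lemma~\ref{lem:dichotomy},
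\begin{equation}\label{eq:E}
 I-E_s=\sum_{\xi,\eta,i,j}D_{ij}(D_{ij}-D_{i,j+1}),
 \qquad D_{ij}=P^{-1}X_i\ \text{ on }E_sV.
\end{equation}
If $E_s=0$, then $X_i$ and $Y_j$ commute. Translating the two extreme cases through~\eqref{eq:entries}, we find that for every digit $j$ and every $s$-suffix $\eta$,
\begin{alignat}{2}
 E_s=I\quad&\Longrightarrow\quad\sigma_{a,a'}(j\eta)=P^{-1}\sigma_{a,a'}(\eta)\quad&&\text{whenever }\ell(a,a')>s,\label{eq:active}\\
 E_s=0\quad&\Longrightarrow\quad\sigma_{a,a'}(j\eta)=0&&\text{whenever }\ell(a,a')=s.\label{eq:inactive}
\end{alignat}

The projections at different levels are not assumed to commute. We control them all at once through a chain of lattices.

\begin{lemma}[Rank inequality]\label{lem:rank}
We have $\sum_{s=1}^k\rank E_s\le mr$.
\end{lemma}
\begin{proof}
All the matrices above have entries in $K=\Q(\zeta_{MP})$, and in this proof their ranges are taken over $K$. Let $v$ be a valuation of $K$ with $v(P)=1$. Since $\det H\cdot\overline{\det H}=m^m$, we may assume $v(\det H)\le mr/2$, replacing $v$ by its complex conjugate if necessary. Let $\mathcal O$ be its valuation ring. For lattices $L\subseteq L'$ of equal rank, write $[L':L]$ for the valuation of the determinant expressing a basis of $L$ in a basis of $L'$. This is a fixed multiple of the length of $L'/L$.

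Let $L_s$ be the $\mathcal O$-span of the vectors $X_\xi h_\lambda$, where $\xi$ is an $s$-prefix and $\lambda\in\Lambda$. Then
\[
 L_0\subseteq L_1\subseteq\dots\subseteq L_k\subseteq\mathcal O^A,
 \qquad[\mathcal O^A:L_0]=v(\det H)\le mr/2.
\]
By~\eqref{eq:commute}, the lattice $L_s$ is stable under $X_\xi$ and $Y_\eta$ for all $s$-prefixes $\xi$ and $s$-suffixes $\eta$. It suffices to prove that $[L_s:L_{s-1}]\ge\frac12\rank E_s$.

Fix $V$ as above. Put $\mathcal E=E_sV$, $\mathcal F=Y_0\mathcal E$, and $U=\sum_i\zeta_P^iX_i$. Equations~\eqref{eq:off} and~\eqref{eq:E} show that $Y_j=U^jY_0U^{-j}$ on $\mathcal E$. Therefore
\[
 \mathcal E=\bigoplus_jU^j\mathcal F=\bigoplus_iX_i\mathcal F,
\]
and each $X_i$ is injective on $\mathcal F$, by counting dimensions.

The lattice $L_{s-1}\cap\mathcal E$ is stable under the $Y_j$. Hence it equals $\bigoplus_jU^jR_j$ for some lattices $R_j$ of full rank in $\mathcal F$. Put $R=\sum_jR_j$. The larger lattice $L_s\cap\mathcal E$ is stable under the $X_i$, so it contains every $X_iU^jR_j=X_iR_j$. Thus
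\[
 L_{s-1}\cap\mathcal E\ \subseteq\ \bigoplus_jU^jR\ \subseteq\ \bigoplus_iX_iR\ \subseteq\ L_s\cap\mathcal E.
\]
The determinant of $(\zeta_P^{ij})_{i,j}$ has valuation $P/2$. The middle inclusion therefore has index $\frac P2\dim\mathcal F=\frac12\dim\mathcal E$.

Finally, $L_{s-1}$ is stable under the projection onto each $V$. So the direct sum, over all $V$, of the quotients $(L_s\cap\mathcal E)/(L_{s-1}\cap\mathcal E)$ embeds in $L_s/L_{s-1}$. Adding the indices proves the claim.
\end{proof}

The next two lemmas give conditions under which each $E_s$ is $0$ or $I$.

\begin{lemma}[Norm bound]\label{lem:norm}
If $Pm'>M$, then $E_s=I$ for $r$ levels and $E_s=0$ for all other levels.
\end{lemma}
\begin{proof}
By~\eqref{eq:layer}, we have $P^rm'=m\le MP^{|T|}<P^{|T|+1}m'$. Since $|T|\le r$, it follows that $|T|=r$.

For a $t$-prefix $\xi$ and a $t$-suffix $\eta$, the projection $X_\xi Y_\eta$ has trace $|A[\xi]|\,|\Lambda[\eta]|/m$. This is an integer, so $m\mid\alpha_t\beta_t$. Multiplying the two relations in~\eqref{eq:gcd} now gives
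\[
 |T'\cap[1,t]|+|T\cap(t,k]|\le r.
\]
Let $s\in T$ and take $t=s-1$. Then
\begin{equation}\label{eq:count}
 |T'\cap[1,s)|+|T\cap(s,k]|\le r-1.
\end{equation}

Consider the submatrix of $H$ with rows $A[\xi i]$ and columns $\Lambda[j\eta]$, where $i$ and $j$ are digits at level $s$. On it, each product $x_ty_t$ depends only on the row or only on the column. Up to unimodular row and column factors, the submatrix is therefore $(\zeta_M^{\bar a\bar\lambda})$. Each row of the Fourier matrix of $\Z_M$ is used at most $P^{|T\cap(s,k]|}$ times, and each column at most $P^{|T'\cap[1,s)|}$ times. By~\eqref{eq:count}, the squared operator norm of the submatrix is at most $MP^{r-1}<m$.

This says that $\|X_{\xi i}Y_{j\eta}\|<1$, so the ranges of the two projections intersect trivially. Hence $E_s=I$ for all $s\in T$. These $r$ levels exhaust the bound in Lemma~\ref{lem:rank}.
\end{proof}

\begin{lemma}[Odd cardinality]\label{lem:odd}
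Write $M=2^cn$ with $n$ odd. If $m$ is odd and $n\le m'$, then $E_s=I$ for $r$ levels and $E_s=0$ for all other levels.
\end{lemma}
\begin{proof}
Congruences in this proof are taken modulo an arbitrary prime of $\Z[\zeta_{MP}]$ above $2$. Roots of unity of $2$-power order are congruent to $1$. Since $m$ is odd, \eqref{eq:E} shows that $E_s$ is integral at this prime. Being idempotent, it keeps its rank on reduction.

Let $A_s$ be the set of $a\in A$ for which some $a'\in A$ has the same residue modulo $n$ and satisfies $\ell(a,a')=s$. Take such $a,a'$, with $a\in A[\xi i]$. Every $a''\in A[\xi i]$ has $\ell(a'',a')=s$, so
\[
 \sigma_{a'',a}(j\eta)\equiv\sigma_{a'',a'}(j\eta),
\]
and the right side is independent of $j$ by Lemma~\ref{lem:coeff}. Let $\delta_a$ be the coordinate vector of $a$. By~\eqref{eq:entries}, the reduction of $D_{ij}\delta_a$ is independent of $j$. Equation~\eqref{eq:E} then gives $E_s\delta_a\equiv\delta_a$. Consequently
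\begin{equation}\label{eq:lower}
 \rank E_s\ge|A_s|.
\end{equation}

Distinct points of $A$ with the same residue modulo $n$ have distinct digit strings. Otherwise we would have $0=\sigma_{a,a'}(\varnothing)\equiv m$. Let $\nu(a)$ be the number of levels $s$ with $a\in A_s$. In the tree of prefixes of one residue class, a uniformly random descent from the root reaches $a$ with probability at least $P^{-\nu(a)}$. This is Kraft's inequality, and summing it over the classes gives
\[
 \sum_{a\in A}P^{-\nu(a)}\le n\le mP^{-r}.
\]
By convexity, $\sum_s|A_s|=\sum_a\nu(a)\ge mr$. Lemma~\ref{lem:rank} now forces equality here and in every instance of~\eqref{eq:lower}. Thus the reduction of $E_s$ has range spanned by the $\delta_a$ with $a\in A_s$.

Now exchange $A$ and $\Lambda$, which transposes $H$. The antiunitary map $z\mapsto m^{-1/2}H\bar z$ carries $\C^{\Lambda[\eta]}$ onto $\ran Y_\eta$, and it carries the span of the rows indexed by $A[\xi]$ onto $\ran X_\xi$. It therefore identifies the projection at level $k+1-s$ of the exchanged pair with $E_s$. Applying the preceding argument to that pair, we see that the range of the reduction of $E_s$ is also spanned by the reductions of certain columns $h_\lambda$. Every entry of $h_\lambda$ is a unit. So either $E_s=0$, or $A_s=A$ and $E_s=I$. The ranks add up to $mr$, which completes the proof.
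\end{proof}

\begin{theorem}[Prime-power coordinate elimination]\label{thm:eliminate}
Let $P$ be an odd prime, let $N=P^kM$ with $P\nmid M$, and let $(A,\Lambda)$ be a spectral pair in $\Z_N$ of cardinality $m=P^rm'$ with $P\nmid m'$. Assume one of the following:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item $r=0$;
\item $Pm'>M$;
\item $m$ is odd, and the odd part of $M$ is at most $m'$.
\end{enumerate}
Then $|T|=r$, and
\[
 \Lambda'=\{\bar\lambda:\lambda\in\Lambda,\ y_s=0\text{ for all }s\in T\}
\]
is a spectral subset of $\Z_M$ with $m'$ elements. If $a,a'\in A$ are distinct and $\ell(a,a')\notin T$, then $\bar a$ and $\bar a'$ are distinct elements of a spectrum of $\Lambda'$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:rank}, \ref{lem:norm}, or~\ref{lem:odd}, respectively, $E_s=I$ for $r$ levels and $E_s=0$ for the rest. Taking $a=a'$ in~\eqref{eq:active} shows that those $r$ levels belong to $T$. Since $|T|\le r$, they make up $T$.

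Let $\Lambda^0$ be the set of frequencies in $\Lambda$ whose digits vanish on $T$. Take $a,a'\in A$ with $t=\ell(a,a')\notin T$, allowing $a=a'$. Let $\Sigma_s$ be the sum of $\sigma_{a,a'}(\eta)$ over the $s$-suffixes $\eta$ whose digits vanish on $T$. For $1\le s<t$, we have $\Sigma_{s-1}=\Sigma_s$ if $s\notin T$, and $\Sigma_{s-1}=\Sigma_s/P$ if $s\in T$, by~\eqref{eq:active}. If $a\ne a'$, then $\Sigma_{t-1}=0$, by~\eqref{eq:inactive} when $t\le k$ and by Lemma~\ref{lem:coeff} when $t=k+1$. If $a=a'$, then $\Sigma_k=m$. Hence
\begin{equation}\label{eq:sub}
 \sum_{\lambda\in\Lambda^0}\zeta_M^{(\bar a-\bar a')\bar\lambda}=\Sigma_0=
 \begin{cases}m',&a=a',\\0,&a\ne a'.\end{cases}
\end{equation}
In particular, $|\Lambda^0|=m'$.

Choose functions $\tau_s$, for $s\in T$, from $(s-1)$-prefixes to digits, and put
\[
 A_\tau=\{a\in A:x_s=\tau_s(x_1,\dots,x_{s-1})\text{ for all }s\in T\}.
\]
Any two points of $A_\tau$ have $\ell(a,a')\notin T$. By~\eqref{eq:sub}, the matrix $(\zeta_M^{\bar a\bar\lambda})$ indexed by $A_\tau\times\Lambda^0$ has orthogonal rows, so $|A_\tau|\le m'$. Adding constants modulo $P$ to the $\tau_s$ produces $P^r$ such sets, and they partition $A$. Each of them therefore has exactly $m'$ points. The matrix is then square and invertible. Thus $A_\tau$ and $\Lambda^0$ project injectively onto a spectral pair in $\Z_M$.

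If $\ell(a,a')\notin T$, the functions $\tau_s$ can be chosen so that $A_\tau$ contains both $a$ and $a'$. This proves the last assertion.
\end{proof}

For $k=1$, case (i) is the elimination theorem of~\cite{TZ}. For general $k$, it also yields a spectral counterpart of Tijdeman's dilation theorem for tiles~\cite{Tijdeman}.

\begin{corollary}[Spectral dilation]\label{cor:dilation}
Let $(A,\Lambda)$ be an $m$-point spectral pair in any cyclic group $\Z_N$. If $u$ is a positive odd integer coprime to $m$, then $(uA,\Lambda)$ is an $m$-point spectral pair.
\end{corollary}
\begin{proof}
We may assume that $u=P$ is prime. If $P\nmid N$, apply the automorphism $\zeta_N\mapsto\zeta_N^P$. Otherwise every $E_s$ vanishes. Let $a\ne a'$ and $s=\ell(a,a')$. By~\eqref{eq:inactive} and Lemma~\ref{lem:coeff}, $\sigma_{a,a'}$ vanishes on all $(s-1)$-suffixes, and so does its conjugate under $\zeta_M\mapsto\zeta_M^P$. The factor $\zeta_{P^k}^{P(x-x')y}$ depends only on the $(s-1)$-suffix of $y$. Hence the rows indexed by $Pa$ and $Pa'$ are orthogonal.
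\end{proof}

\begin{remark}\label{rem:two}
Lemma~\ref{lem:dichotomy} needs at least three digits, and we do not know whether Theorem~\ref{thm:eliminate}(i) holds for $P=2$. This is why $D(M)$ retains the full power of $2$, and why $2m$ appears in Theorem~\ref{thm:card}. Lemma~\ref{lem:coeff}, \eqref{eq:layer}, and~\eqref{eq:gcd} remain valid for $P=2$.
\end{remark}

\section{Proof of the main theorems}\label{sec:proof}

The induction requires a pattern that depends only on the spectrum. Call a spectral set $\Lambda\subseteq\Z_N$ \emph{regular} if a single pattern of weight $|\Lambda|$ separates all spectra of $\Lambda$.

\begin{lemma}[Reduction]\label{lem:reduction}
Under the hypotheses of Theorem~\ref{thm:eliminate}, if $\Lambda'$ is regular, then so is $\Lambda$. In particular, to prove that an $m$-point spectral set in $\Z_N$ is regular, one may delete from $N$ the full power of every odd prime not dividing $m$.
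\end{lemma}
\begin{proof}
The hypotheses depend only on $N$ and $m$, while $T$ and $\Lambda'$ depend only on $\Lambda$. Let $S'$ be a pattern witnessing the regularity of $\Lambda'$. The pattern $S'\cup\{P^s:s\in T\}$ has weight $m$. Let $a\ne a'$ belong to a spectrum of $\Lambda$. If $s=\ell(a,a')\in T$, then $P^s$ separates them. Otherwise a member of $S'$ separates $\bar a$ and $\bar a'$, and hence $a$ and $a'$. The second assertion follows by repeated use of case (i).
\end{proof}

We need two initial cases. The first is a counting argument of the kind used for prime powers in~\cite{Laba}.

\begin{lemma}[Powers of two]\label{lem:two}
Let $N=2^cn$ with $n$ odd. Every spectral set in $\Z_N$ whose cardinality $m$ is divisible by $n$ is regular.
\end{lemma}
\begin{proof}
Use the notation of Section~\ref{sec:elimination} with $P=2$ and $M=n$, taking $T=\varnothing$ if $c=0$. By~\eqref{eq:layer} we have $m\le2^{|T|}n$, and by~\eqref{eq:gcd} we have $2^{|T|}n\mid m$. Thus $m=2^{|T|}n$. The pattern consisting of the $2^s$ with $s\in T$ and all prime powers dividing $n$ has weight $m$. It separates every spectrum, again by~\eqref{eq:layer}.
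\end{proof}

The second case is known: it follows from~\cite[Theorem~1.2 and Lemma~3.1]{FK}, and its tiling conclusion is also the main theorem of~\cite{SW}. Our proof uses only Parseval's identity and the following theorem of de Bruijn (see~\cite{LamLeung}). If $d>1$ has at most two prime factors, $\omega$ is a primitive $d$th root of unity, and $\sum_{x\in\mathcal C}\omega^x=0$ for a set $\mathcal C\subseteq\Z_d$, then $\mathcal C$ is a disjoint union of cosets of subgroups of prime order.

\begin{proposition}[Two primes]\label{prop:two-primes}
If $N$ has at most two prime factors, then every spectral set $\Lambda\subseteq\Z_N$ is regular.
\end{proposition}
\begin{proof}
Translate $\Lambda$ so that $0\in\Lambda$, and put $m=|\Lambda|$. For $d\mid N$, let $\Gamma_d=\{\lambda\in\Lambda:d\lambda=0\}$. Since $\Gamma_d\cap\Gamma_e=\Gamma_{\gcd(d,e)}$, for each prime $p$ we have
\begin{equation}\label{eq:monotone}
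 p\mid d\mid e,\quad v_p(d)=v_p(e),\quad\Gamma_{e/p}=\Gamma_e
 \quad\Longrightarrow\quad\Gamma_{d/p}=\Gamma_d.
\end{equation}
Call a chain of divisors from $N$ down to $1$ \emph{good} if each step has the form $e\to e/p$, with $p$ prime and $|\Gamma_e|/|\Gamma_{e/p}|\in\{1,p\}$. Its pattern consists of the powers $p^{v_p(e)}$ at the steps with ratio $p$. This pattern has weight $m$.

\emph{All good chains have the same pattern.} This is clear for prime powers. For $N=p^aq^b$, draw two good chains as monotone lattice paths in the $(v_p,v_q)$-plane. Between consecutive common vertices, either they share an edge or one lies above the other. On such a stretch, \eqref{eq:monotone} shows that the powers of $p$ contributed by one chain include those contributed by the other. Likewise, the two sets of powers of $q$ are nested. The product of the ratios along the stretch depends only on its endpoints. By unique factorization, the nested sets have equal sizes, so they coincide.

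\emph{Blocks.} Let $A$ be a spectrum of $\Lambda$, and put $g_d(z)=\sum_{\lambda\in\Gamma_d}\zeta_N^{z\lambda}$. This function has period $d$. Parseval's identity for the rows of the character matrix gives
\[
 \sum_{a\in A}|g_d(x-a)|^2=m|\Gamma_d|\qquad(x\in\Z_N).
\]
Hence a residue class modulo $d$ contains at most $m/|\Gamma_d|$ points of $A$. When equality holds, call this set of points a \emph{$d$-block}. Then $g_d(a-a')=0$ whenever $a$ lies in the block and $a'\in A$ does not.

\emph{Merging blocks.} We maintain a partition of $A$ into blocks, each labelled by its modulus, starting with the singletons as $N$-blocks. Let $d$ be the largest label present, and suppose that $d>1$.

If $\Gamma_{d/p}=\Gamma_d$ for some prime $p\mid d$, choose a block labelled $d$. The bound above shows that it is also a $(d/p)$-block, and we relabel it.

Otherwise, for each prime $p\mid d$, the set $\Gamma_d$ contains an element $\lambda_p$ outside the subgroup of order $d/p$. If $d$ has two prime factors $p,q$, then one of $\lambda_p$, $\lambda_q$, $\lambda_p-\lambda_q$ has order $d$. If it has only one, then $\lambda_p$ has order $d$. Since $0\in\Lambda$, orthogonality gives $\sum_{a\in A}\omega^a=0$ for a primitive $d$th root of unity $\omega$.

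Consider a point whose current label is not $d$. That label is not a multiple of $d$, so the point has undergone exactly one step $e\to e/p$ with $d\mid e$ and $d\nmid e/p$. By~\eqref{eq:monotone}, this step was not a relabelling. It was therefore a merger of the kind described below, uniting $p$ equally large $e$-blocks into one class modulo $e/p$. The sum of $\omega^a$ over the merged set is zero, because $\omega^e=1$ and $\omega^{e/p}\ne1$. These merged sets partition the points whose label is not $d$.

The blocks labelled $d$ all have the same size. Their residues modulo $d$ thus form a nonempty set $\mathcal C$ with $\sum_{x\in\mathcal C}\omega^x=0$. By de Bruijn's theorem, $\mathcal C$ contains a coset of prime order $p$. Merge the corresponding $p$ blocks. Since $g_d(jd/p)=0$ for $0<j<p$,
\[
 |\Gamma_{d/p}|=\frac1p\sum_{j=0}^{p-1}g_d(jd/p)=\frac{|\Gamma_d|}p.
\]
The merged set is therefore a $(d/p)$-block, and we label it $d/p$.

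The process ends with the single $1$-block $A$, and the successive labels of each point form a good chain. Two distinct points are first united at a merger $e\to e/p$, where they are congruent modulo $e/p$ but not modulo $e$. They are separated by $p^{v_p(e)}$, which belongs to the common pattern of the good chains. That pattern depends only on $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that a pattern $S$ of weight $m$ separates $A$. This part of the proof is valid for every $N$. For each prime $p$, a difference of two elements of $B_S$ either vanishes modulo $p^{v_p(N)}$ or has valuation $s-1$ with $p^s\notin S$. Hence $(A-A)\cap(B_S-B_S)=\{0\}$. Since $|B_S|=N/m$, we get $A\oplus B_S=\Z_N$. Moreover, $|\Lambda_S|=m$, and for distinct $a,a'\in A$,
\[
 \sum_{\lambda\in\Lambda_S}\zeta_N^{(a-a')\lambda}
 =\prod_{p^s\in S}\ \sum_{c=0}^{p-1}\zeta_{p^s}^{c(a-a')}=0,
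\]
because the factor indexed by a separating prime power vanishes. Thus $\Lambda_S$ is a spectrum.

For the converse, it suffices to show that every spectral set $\Lambda\subseteq\Z_N$ is regular when $N$ is admissible. Put $m=|\Lambda|$. Proposition~\ref{prop:two-primes} covers rule (c). If $N=2^an$ with $n$ odd and square-free, Lemma~\ref{lem:reduction} lets us assume $n\mid m$, and Lemma~\ref{lem:two} applies. This covers all square-free orders, and rule (a) for $p=2$.

Next consider rule (d), assuming that all spectral sets in $\Z_M$ are regular. If $q=2$, then $M$ is odd and square-free, a case already treated. Let $q$ be odd, and write $m=q^rm'$ with $q\nmid m'$. By Lemma~\ref{lem:reduction}, we may replace $M$ by the divisor $M_1$ obtained by deleting the odd primes that do not divide $m$. Every odd prime factor of $M_1$ divides $m'$, so
\[
 M_1/m'\le D(M_1)\le D(M)<q.
\]
Theorem~\ref{thm:eliminate}(ii) with $P=q$ gives a spectral set $\Lambda'\subseteq\Z_{M_1}$ with $m'$ elements. Regard $\Lambda'$ and its spectra as subsets of $\Z_{M_1}\times\Z_{M/M_1}$ with second coordinate zero. By assumption, one pattern for $M$ of weight $m'$ separates all these spectra. Since $m'$ is coprime to $M/M_1$, it is a pattern for $M_1$. Thus $\Lambda'$ is regular, and so is $\Lambda$ by Lemma~\ref{lem:reduction}.

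Rule (a) for odd $p$ now follows from (d), since $D(n)\le2<p$. Rule (b) for odd $p$ follows from (a) and (d), since $D(p^an)=p^{a-1}$ for $a\ge1$.

It remains to treat (b) with $p=2$, so that $N=2^aq^bn$ and $q>2^{a-1}$. We may assume $a,b\ge1$ and, by Lemma~\ref{lem:reduction}, $n\mid m$. Write $m=q^rm'$ with $q\nmid m'$, and put $M=2^an$. If $m$ is even, then $M/m'\le2^{a-1}<q$, and Theorem~\ref{thm:eliminate}(ii) applies. If $m$ is odd, then Theorem~\ref{thm:eliminate}(iii) applies. In both cases the resulting set $\Lambda'\subseteq\Z_M$ is regular by Lemma~\ref{lem:two}. Hence $\Lambda$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:card}]
We show that a spectrum $\Lambda$ of $A$ is regular. By Lemma~\ref{lem:reduction}, we may assume that every odd prime factor of $N$ divides $m$. Under assumption (1), $N$ then has at most two prime factors, and Proposition~\ref{prop:two-primes} applies.

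Under assumption (2), if no odd prime $p$ satisfies $0<v_p(m)<v_p(N)$, then the odd part of $N$ divides $m$, and Lemma~\ref{lem:two} applies. Otherwise let $P$ be the exceptional prime. Write $N=P^k2^cn$ and $m=P^rm'$, with $n$ coprime to $2P$ and $P\nmid m'$. Then $n\mid m'$. If $m$ is odd, use Theorem~\ref{thm:eliminate}(iii). If $m$ is even, then $2^cn\mid m'$, and we use Theorem~\ref{thm:eliminate}(ii). Lemmas~\ref{lem:two} and~\ref{lem:reduction} finish the proof.
\end{proof}

\begin{remark}
Lemma~\ref{lem:rank} holds for every spectral pair and every odd prime. The size conditions enter only in showing that each $E_s$ is $0$ or $I$, and we have not been able to remove them. The proof of Proposition~\ref{prop:two-primes} does not extend directly to three primes either. In that setting a generating set need not have a difference of full order, and a vanishing sum need not contain a coset of prime order. The three-prime example of Fan and Kiss~\cite{FK} shows that a general proof must use more than the positive-definite weak tiling furnished by a spectrum.
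\end{remark}

\end{document}
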